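\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\GC}{\mathsf{GC}}
\DeclareMathOperator{\TC}{\mathsf{TC}}
\DeclareMathOperator{\cat}{\mathsf{cat}}
\DeclareMathOperator{\secat}{\mathsf{secat}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
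\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0cm}

\title{Geodesic complexity via dimension and connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $k$-connected compact symmetric space of dimension $n$ has geodesic complexity at most $2n/(k+1)+1$, whatever its rank. This determines the geodesic complexity of all Hermitian symmetric spaces of compact type and of all quaternionic Grassmannians. For these spaces it equals the topological complexity, but for $SU(3)/SO(3)$ it does not. We further prove the sharp bound $2n+1$ for all closed real analytic Riemannian $n$-manifolds, and we construct smooth metrics of infinite geodesic complexity on every closed manifold of dimension at least two. Finally, we show that the lens spaces $L(p;1)$, $p\geq 3$, have geodesic complexity six.
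\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The geodesic complexity $\GC(M)$ of a complete Riemannian manifold $M$ counts the continuous rules that are needed to choose a shortest path between any two points. More precisely, it is the least number of pieces in a partition of $M\times M$ into locally compact sets, on each of which a minimal geodesic from $x$ to $y$ can be chosen continuously in $(x,y)$. It was introduced by D.~Recio-Mitter in \cite{RM21} as a metric counterpart of M.~Farber's topological complexity $\TC(M)$, for which arbitrary paths are allowed, see \cite{Far03}. We normalize both invariants so that a point has complexity one.

One always has $\TC(M)\leq\GC(M)$. A basic estimate of Farber \cite{Far04} says that a $k$-connected $n$-manifold satisfies
\begin{equation}\label{eq_farber}
\TC(M)\leq \frac{2n}{k+1}+1 .
\end{equation}
Its proof does not apply to $\GC$, since minimal geodesics do not form a fibration over $M\times M$. Indeed, Recio-Mitter found metrics on spheres whose geodesic complexity exceeds the right-hand side.

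S.~Mescher and M.~Stegemeyer approached this difficulty in \cite{MS23b}, following their earlier work \cite{MS23a}. They call a partition $A_1,\dots,A_\ell$ of the total cut locus $\Cut(M)\subseteq M\times M$ into locally compact sets a \emph{fibered decomposition} if the minimal geodesics form a fibration $\pi_i$ over each $A_i$, and they prove that in this case
\begin{equation}\label{eq_MS}
\GC(M)\leq \sum_{i=1}^{\ell}\secat(\pi_i)+1 ,
\end{equation}
where $\secat$ is the sectional category of A.~Schwarz \cite{Sch66}. They deduce that $\GC(\CC P^n)=\GC(\HH P^n)=2n+1$. For a symmetric space of rank $r$ their method gives a sum of $r$ sectional categories, which for the Grassmannian $\Gr_2(\CC^4)$ leads to $\GC\leq 16$, whereas $\TC=9$. For the lens spaces $L(p;1)$ they obtain $6\leq\GC\leq7$. We are not aware of later improvements of these estimates. See \cite{Mes24} for a survey of the subject. \medskip

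The bound \eqref{eq_MS} presupposes a decomposition and pays for each piece separately. Our first result shows that for analytic metrics a decomposition always exists and that all pieces can be treated simultaneously.

\begin{thm}[Theorem \ref{thm_tame}]
Let $M$ be a closed real analytic Riemannian $n$-manifold. Then $\Cut(M)$ has a tame fibered decomposition. If such a decomposition has $\ell$ pieces and $(k-1)$-connected fibers, where $k\geq0$, then
$$\GC(M)\leq \frac{\dim\Cut(M)+k(\ell-1)}{k+1}+2 .$$
In particular, $\GC(M)\leq 2n+1$ without any assumption on the cut locus.
\end{thm}

The bound $2n+1$ is attained in each dimension $n\geq2$ by the flat Klein bottles of D.~Davis and Recio-Mitter \cite{DRM21}. Analyticity cannot be dropped.

\begin{thm}[Theorem \ref{thm_infinite}]
Every closed manifold of dimension at least two carries a smooth Riemannian metric of infinite geodesic complexity.
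\end{thm}

Our main result says that for symmetric spaces the number of pieces costs nothing at all, so that Farber's estimate \eqref{eq_farber} holds for geodesic complexity.

\begin{thm}[Theorem \ref{thm_symm} and Corollary \ref{cor_values}]
Let $M$ be a $k$-connected compact symmetric space, where $k\geq 0$. Then
$$\GC(M)\leq \frac{2\dim M}{k+1}+1 .$$
Every Hermitian symmetric space of compact type satisfies $\GC(M)=\TC(M)=\dim_{\RR}M+1$, and
$$\GC(\Gr_r(\CC^m))=\GC(\Gr_r(\HH^m))=2r(m-r)+1\qquad\text{for all } 0<r<m.$$
\end{thm}

The case $r=1$ is the computation from \cite{MS23b}, and for $\Gr_2(\CC^4)$ the value is $9$. We also determine the geodesic complexity of $SU(3)$, $Sp(2)$ and $G_2$, which again agrees with $\TC$. One might therefore expect that $\GC=\TC$ for every irreducible compact simply connected symmetric space. This is false.

\begin{thm}[Theorem \ref{thm_wu}]
The symmetric space $M=SU(3)/SO(3)$ satisfies $\TC(M)=3$ and $4\leq\GC(M)\leq6$.
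\end{thm}

We do not determine the exact value in this example. Lastly, Theorem \ref{thm_lens} treats lens spaces of all odd dimensions and shows in particular that
$$\GC(L(p;1))=6\qquad\text{for all }p\geq3 .$$

Section \ref{sec_basics} fixes notation and lists the facts on subanalytic sets that we need. Section \ref{sec_tame} contains the results on analytic and on smooth metrics. The main theorem is proved in Section \ref{sec_symm}. In Section \ref{sec_wu} we develop an obstruction to geodesic motion planning and apply it to $SU(3)/SO(3)$, and Section \ref{sec_lens} deals with lens spaces.

\section{Geodesic complexity and subanalytic sets}\label{sec_basics}

Throughout, $M$ is a closed connected Riemannian manifold of positive dimension. Let $\Gamma\subseteq TM$ be the compact set of initial velocities of minimal geodesics $[0,1]\to M$. We consider the surjection
$$\Exp\colon\Gamma\to M\times M,\qquad \Exp(v)=(x,\exp_x v)\quad\text{for }v\in T_xM,$$
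and denote its fiber over $(x,y)$ by $F(x,y)\subseteq T_xM$. The \emph{total cut locus} $\Cut(M)$ is the closed set of all $(x,y)$ for which $y$ is a cut point of $x$.

\begin{definition}
A \emph{planner} on $S\subseteq M\times M$ is a continuous section $S\to\Gamma$ of $\Exp$. We write $\GC_M(S)$ for the least number of pieces in a partition of $S$ into locally compact sets admitting planners, and put $\GC_M(S)=\infty$ if there is no such finite partition. The \emph{geodesic complexity} of $M$ is $\GC(M)=\GC_M(M\times M)$.
\end{definition}

This agrees with the definition in terms of paths, because a minimal geodesic and its initial velocity depend continuously on each other \cite[Proposition 3.2]{MS23a}. Note that $\GC_M(\emptyset)=0$ and that $\GC_M$ is subadditive under disjoint unions. The complement of $\Cut(M)$ carries a planner by \cite[Theorem 3.3]{RM21}, so
\begin{equation}\label{eq_cut}
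\GC(M)\leq\GC_M(\Cut(M))+1 .
\end{equation}

We call a set or a map \emph{tame} if it is globally subanalytic, i.e.\ definable in the o-minimal structure $\RR_{\mathrm{an}}$. Compact analytic manifolds are regarded as analytically embedded in Euclidean space. We put $\fr S=\overline S\setminus S$ and $\dim\emptyset=-\infty$, so that a set of negative dimension is empty. The following facts can be found in \cite{vdD98} and \cite{vdDM96}.

\begin{enumerate}
\item[(T1)] Semialgebraic sets are tame, and so are restrictions of analytic maps to compact tame sets. Any set defined from tame sets by a first-order formula is tame.
\item[(T2)] Tame maps do not increase dimension. If $S\neq\emptyset$ is tame, then $\dim\fr S<\dim S=\dim\overline S$.
\item[(T3)] Let $P$ and $S\subseteq P\times\RR^N$ be tame. If all fibers of $S\to P$ have dimension at most $N-e$, then $\dim S\leq\dim P+N-e$. Hence, for $u$ outside a tame subset of $\RR^N$ of dimension less than $N$, the fiber of $S$ over $u$ has dimension at most $\dim P-e$.
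\item[(T4)] A compact tame set has a tame triangulation compatible with any finite family of tame subsets. The target of a continuous tame map has a finite tame partition such that the map is a trivial bundle over each piece (Hardt's theorem).
\end{enumerate}

\section{Tame fibered decompositions of cut loci}\label{sec_tame}

In this section we first bound the geodesic complexity of analytic metrics and then show that no bound exists for smooth ones. Subanalytic geometry was first applied to cut loci by M.~Buchner in \cite{Buc77}.

\begin{definition}
Let $M$ be real analytic. A \emph{tame fibered decomposition} of $\Cut(M)$ is a partition into non-empty tame sets $A_1,\dots,A_\ell$ such that for each $i$ the set $A_i\cup\dots\cup A_\ell$ is closed and $\Exp\colon\Exp^{-1}(A_i)\to A_i$ is a Hurewicz fibration.
\end{definition}

As usual, $(-1)$-connected means non-empty.

\begin{lemma}\label{lem_section}
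Let $S$ be a bounded, locally closed tame set and consider a fibration over $S$ with $(k-1)$-connected fibers. There is a tame set $Y\subseteq S$ with $\dim Y\leq\dim S-k-1$ such that the fibration has a continuous section over $S\setminus Y$.
\end{lemma}

\begin{proof}
Let $d=\dim S$. Triangulate $\overline S$ so that $\fr S$ is a subcomplex, and let $Y$ be the intersection of $S$ with the $(d-k-1)$-skeleton. Then $S\setminus Y$ is the complement of a subcomplex and consists of open simplices of dimensions $d-k,\dots,d$. It deformation retracts onto the subcomplex of the barycentric subdivision spanned by the barycenters of these simplices, which has dimension at most $k$. There is a section over this subcomplex by obstruction theory, and hence over $S\setminus Y$ by homotopy lifting.
\end{proof}

\begin{theorem}\label{thm_tame}
Let $M$ be a closed real analytic Riemannian $n$-manifold.
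\begin{enumerate}
\item $\Cut(M)$ has a tame fibered decomposition.
\item If $A_1,\dots,A_\ell$ is such a decomposition and all fibers are $(k-1)$-connected, where $k\geq0$, then
$$\GC(M)\leq\frac{\dim\Cut(M)+k(\ell-1)}{k+1}+2 .$$
\item $\GC(M)\leq 2n+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The map $T_xM\ni v\mapsto(x,\exp_xv)$ is analytic on $TM$, hence tame on the disk bundle of radius $\operatorname{diam}M$. A vector of this disk bundle lies in $\Gamma$ if and only if no shorter vector has the same image, so $\Gamma$ is tame. Therefore
$$\Cut(M)=\Exp\big(\{v\in\Gamma\mid tv\notin\Gamma\text{ for all }t>1\}\big)$$
is tame as well. By (T4) it has a triangulation such that $\Exp$ is trivial over each open simplex. Group the open simplices by dimension and order the groups by decreasing dimension. Each group is the topological disjoint union of its simplices, so this is a tame fibered decomposition.

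(2) Put $c=\dim\Cut(M)$. We construct closed tame sets $\Cut(M)=D^0\supseteq D^1\supseteq\cdots$ with a planner on each $D^j\setminus D^{j+1}$. Given $D^j$, let $S^j_i=D^j\cap A_i$. By Lemma \ref{lem_section} there is a planner on $S^j_i\setminus Y^j_i$ for some tame $Y_i^j\subseteq S_i^j$ with $\dim Y^j_i\leq\dim S^j_i-k-1$. Define
$$D^{j+1}=\bigcup_{i=1}^{\ell}\Big(\overline{Y^j_i}\cup\fr S^j_i\Big).$$
This set is closed, since the $S_i^j$ are locally closed. The sets $S^j_i\setminus D^{j+1}$ form a finite partition of $D^j\setminus D^{j+1}$ into relatively closed sets, so their planners combine to a single planner.

The closure of $S^j_i$ lies in $A_i\cup\dots\cup A_\ell$ and meets $A_i$ only in $S_i^j$. Thus
$$S^{j+1}_i\subseteq\overline{Y^j_i}\cup\bigcup_{i'<i}\fr S^j_{i'} .$$
By (T2) and induction on $j$ we obtain
$$\dim S^j_i\leq c-j(k+1)+(i-1)k .$$
So $D^j$ is empty as soon as $j(k+1)>c+(\ell-1)k$, and the claim follows from \eqref{eq_cut}.

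(3) The set $\Cut(M)$ has measure zero, so $c\leq2n-1$. Apply (2) with $k=0$.
\end{proof}

\begin{remark}
Inserting Schwarz's estimate $\secat(\pi_i)\leq\lfloor\dim A_i/(k+1)\rfloor+1$ into \eqref{eq_MS} gives a bound that involves the sum of the dimensions of the $A_i$. The integer part of the bound in (2) is never larger, and it involves only their maximum. If the sectional categories are much smaller than Schwarz's estimate, then \eqref{eq_MS} can still be the better bound.
\end{remark}

We now turn to smooth metrics. Producing cut loci by attaching a disk with a radial metric is an idea that goes back to A.~Weinstein \cite{Wei68} and to H.~Gluck and D.~Singer \cite{GS78}. The last step of the following proof is an infinite version of the arguments with nested sequences in \cite{RM21}, see also \cite{FR25}.

\begin{theorem}\label{thm_infinite}
Every closed connected manifold $M$ of dimension $n\geq2$ has a smooth Riemannian metric for which $\GC(M)=\infty$.
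\end{theorem}

\begin{proof}
\emph{Step 1: a convex body.} For an affine function $\lambda$ on $\RR^n$ put
$$U(\lambda)=\{\theta\in\Sph^{n-1}\mid\lambda(\theta)>1\},\qquad V(\lambda)=\{\theta\in\Sph^{n-1}\mid\lambda(\theta)\geq-1\}.$$
Every non-empty open subset of $\Sph^{n-1}$ contains some $V(\lambda)$ with $U(\lambda)\neq\emptyset$. Let $w$ range over the finite words in the alphabet $\NN$, and write $v\leq w$ if $v$ is an initial segment of $w$. Let $U_\emptyset$ be an open hemisphere. Given $U_w$, choose distinct points $a_w^0,a_w^1,b_w\in U_w$ and affine functions $\lambda_{wj}$, $j\in\NN$, such that
\begin{itemize}
\item the sets $U_{wj}:=U(\lambda_{wj})$ are non-empty,
\item the sets $V_{wj}:=V(\lambda_{wj})$ are pairwise disjoint subsets of $U_w\setminus\{b_w\}$,
\item $V_{wj}$ converges to the point $a_w^0$ along even $j$ and to $a_w^1$ along odd $j$.
\end{itemize}
Fix a smooth function $\chi$ on $\RR$ with $\chi(t)\geq\max\{t,0\}$ and with equality for $|t|\geq1$. In the following, sums run over non-empty words. Choose $\varepsilon_w>0$ so small that
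$$h_0=1+\sum_w\varepsilon_w\,\chi\circ\lambda_w$$
converges in $C^\infty(\Sph^{n-1})$ and is $C^2$-close to $1$, and that $\sum_w\varepsilon_w\max_{\Sph^{n-1}}|\lambda_w|<\frac12$. Let $h=h_0+\eta$, where $\eta\geq0$ is a $C^2$-small non-zero smooth function vanishing on $U_\emptyset$. Then $h_0$ and $h$ are the support functions of smooth strictly convex bodies $\Omega_0\subsetneq\Omega$ in $\RR^n$.

For $w\neq\emptyset$ define $r_w>0$ and $y_w\in\RR^n$ by $r_w+\langle y_w,\cdot\rangle=1+\sum_{v\leq w}\varepsilon_v\lambda_v$. The function
$$h_0-r_w-\langle y_w,\cdot\rangle=\sum_{v\leq w}\varepsilon_v(\chi\circ\lambda_v-\lambda_v)+\sum_{v\not\leq w}\varepsilon_v\,\chi\circ\lambda_v$$
is non-negative, vanishes at $b_w$ and is positive outside $V_w$. The same holds after adding $\eta$. Hence the closed ball of radius $r_w$ about $y_w$ lies in $\Omega_0$ and touches $\partial\Omega$, and all points of contact lie in $y_w+r_wV_w$.

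\emph{Step 2: the metric.} In normal coordinates on the exterior of $\Omega$, the Euclidean metric has the form $dr^2+g_r$ on $\Sph^{n-1}\times[0,\infty)$. Change $g_r$ for $1\leq r<3$ so that it equals $(3-r)^2$ times the round metric near $r=3$, and close up with a point $x$ at $r=3$. This gives a smooth metric on $\Sph^n$. Form the connected sum with $M$ inside a small ball in $\operatorname{int}\Omega\setminus\Omega_0$, keeping the metric unchanged outside that ball. We obtain a metric on $M$. A path from $y_w$ to $x$ has to cross $\partial\Omega$. So it has length at least $r_w+3$, with equality precisely if it runs straight to a point of contact and continues along the $r$-line. Thus $F(y_w,x)\subseteq r_wV_w$.

\emph{Step 3: no finite partition.} Suppose that $M\times M$ is covered by sets $E_1,\dots,E_m$ with planners $s_1,\dots,s_m$. Say that a non-empty word $w$ \emph{avoids} $E_i$ if $(y_v,x)\notin E_i$ for all $v\geq w$. Take a word $w$ that avoids as many of the sets as possible, and let $(y_w,x)\in E_i$. Choose $e\in\{0,1\}$ such that $a_w^e$ is not the direction of $s_i(y_w,x)$. Let $j\to\infty$ with $j\equiv e \bmod 2$. Then, uniformly in $v\geq wj$, the point $y_v$ tends to $y_w$, and the directions of the vectors in $F(y_v,x)$ tend to $a_w^e$. As $s_i$ is continuous, $wj$ avoids $E_i$ for large such $j$. It also avoids every set that $w$ avoids, which contradicts the choice of $w$.
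\end{proof}

\section{The geodesic complexity of symmetric spaces}\label{sec_symm}

The term $k(\ell-1)$ in Theorem \ref{thm_tame} arises because a planner on one piece need not extend to its frontier in a deeper piece. In a symmetric space we will force it to extend, by moving its domain with a homeomorphism that lifts to $\Gamma$. This homeomorphism is not an isometry. It comes from a non-compact group acting on the directions normal to the deeper piece. \medskip

Let $M$ be a $k$-connected compact symmetric space with $k\geq1$, not necessarily irreducible. Write $M=G/K$, where $G$ is compact and simply connected and $K$ is the fixed group of an involution $\vartheta$. Let $o=eK$, let $\fg=\fk\oplus\fm$ be the eigenspace decomposition and let $\fa\subseteq\fm\cong T_oM$ be maximal abelian. Let $\Sigma\subseteq\fa^*$ be the set of restricted roots, normalized so that $\mathrm{ad}(X)^2=-\alpha(X)^2$ on the root space of $\alpha$, and let $m_\alpha$ be the multiplicities. Choose positive roots $\Sigma^+$ and consider the closed alcove
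$$Q=\{X\in\fa\mid 0\leq\alpha(X)\leq\pi\ \text{ for all }\alpha\in\Sigma^+\}.$$
We use the following classical fact, see \cite[Chapter VII, \S8]{Hel78}:
\begin{equation}\label{eq_alcove}
\text{each $K$-orbit in $M$ contains $\exp(X)o$ for exactly one $X\in Q$.}
\end{equation}
A minimal geodesic has no interior conjugate point, so $\Gamma\cap T_oM\subseteq\Ad_K(Q)$. By the uniqueness in \eqref{eq_alcove}, equality holds.

\begin{lemma}\label{lem_mult}
Every root satisfies $m_\alpha\geq k$.
\end{lemma}

\begin{proof}
We may assume that $M$ is irreducible, with highest root $\delta$. Let $X$ be an interior point of $Q$. By R.~Bott and H.~Samelson \cite{BS58}, the geodesics from $o$ to $\exp(X)o$, graded by index, give a basis of $H_*(\Omega M;\ZZ_2)$. The mirror image of $X$ in the wall $\{\delta=\pi\}$ defines such a geodesic, of index $m_\delta\geq1$. Since $\Omega M$ is $(k-1)$-connected, $m_\delta\geq k$. In every irreducible symmetric space the highest root has the smallest multiplicity, see \cite[Chapter X, Table VI]{Hel78}.
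\end{proof}

Let $H$ be the centralizer of $\fa$ in $K$. For $X\in Q$ put
$$Z_X=\{z\in K\mid z\exp(X)o=\exp(X)o\},\qquad K_X=\{z\in K\mid\Ad_zX=X\}.$$
By a \emph{face} we mean a relatively open face of $Q$, including its interior, and we write $\sigma\leq\tau$ if $\sigma\subseteq\overline\tau$. Let $\sigma$ be a face and $X\in\sigma$. The fixed algebra of $\Ad(\exp2X)$ is a $\vartheta$-invariant subalgebra $\fg_\sigma=\fk_\sigma\oplus\fm_\sigma$ that contains $\fa$. Its restricted roots are
$$\Sigma_\sigma=\{\alpha\in\Sigma\mid\alpha(X)\in\pi\ZZ\},$$
with multiplicities $m_\alpha$. The interior $W_\sigma\subseteq\fa$ of the tangent cone of $Q$ at $X$ is a Weyl chamber of $\Sigma_\sigma$. None of these objects depends on the choice of $X\in\sigma$.

The next lemma is a version of T.~Sakai's description of the cut locus \cite{Sak78}, on which \cite{MS23b} is based as well. We include a proof of the form that we need.

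\begin{lemma}\label{lem_groups}
Let $\sigma$ be a face.
\begin{enumerate}
\item The groups $Z_\sigma:=Z_X$ and $K_\sigma:=K_X$ do not depend on $X\in\sigma$.
\item If $\sigma\leq\tau$, then each of $Z_\tau$ and $K_\tau$ is the stabilizer in $Z_\sigma$ of a vector in $\overline{W_\sigma}$.
\item The map $(zH,Y)\mapsto\Ad_zY$ is a diffeomorphism from $Z_\sigma/H\times W_\sigma$ onto an open set $\fm_\sigma^{\mathrm{reg}}\subseteq\fm_\sigma$ whose complement has codimension at least $k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Cartan map $gK\mapsto g\vartheta(g)^{-1}$ is injective. Hence $Z_X$ is the centralizer of $\exp2X$ in $K$, and its Lie algebra is $\fk_\sigma$. We claim that $Z_X=Z_X^0H$, where $Z_X^0$ is the identity component. This component acts transitively on the pairs consisting of a maximal abelian subspace of $\fm_\sigma$ and a Weyl chamber in it. So it suffices to consider $z\in Z_X$ with $\Ad_zW_\sigma=W_\sigma$. For small $Y\in W_\sigma$ both $X+Y$ and $X+\Ad_zY$ lie in $Q$, and the Cartan map shows that $z\exp(X+Y)o=\exp(X+\Ad_zY)o$. By \eqref{eq_alcove} we get $\Ad_zY=Y$, so $z\in H$. This proves the claim, and with it (1) for $Z_X$.

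Let $X'\in\tau$ and $Y=X'-X\in\overline{W_\sigma}$. Then $\Sigma_\tau=\{\alpha\in\Sigma_\sigma\mid\alpha(Y)=0\}$, so $Z_\tau=Z_\tau^0H$ lies in $Z_\sigma$ and fixes $Y$. Conversely, an element of $Z_\sigma$ that fixes $Y$ commutes with $\exp2X'$. This proves (2) for $Z_\tau$. The first half of a minimal geodesic is the only minimal geodesic between its endpoints, so $K_{X'}=Z_{X'/2}$. The face $\tau'$ containing $X'/2$ depends only on $\tau$ and satisfies $\tau\leq\tau'$. The remaining assertions of (1) and (2) follow.

Since $Z_\sigma=Z_\sigma^0H$, the map in (3) is the usual polar coordinate map of the pair $(\fg_\sigma,\fk_\sigma)$. The complement of its image is swept out by the orbits through the walls of $W_\sigma$. The walls have codimension one in $\fa$, and these orbits have dimension at most $\dim Z_\sigma/H-k$ by Lemma \ref{lem_mult}.
\end{proof}

Put $B=M\times M$. For $g\in G$ and $X\in Q$ we write
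$$[g,X]=(go,g\exp(X)o)\in B,\qquad\langle g,X\rangle=g_*X\in\Gamma .$$
In this way $B$ and $\Gamma$ become quotients of $G\times Q$ under tame maps, and $\Exp\langle g,X\rangle=[g,X]$. By \eqref{eq_alcove}, for $X$ in a face $\tau$ we have
\begin{equation}\label{eq_model}
\begin{aligned}
{[g,X]}=[g',X']&\iff X=X'\text{ and }gZ_\tau=g'Z_\tau,\\
\langle g,X\rangle=\langle g',X'\rangle&\iff X=X'\text{ and }gK_\tau=g'K_\tau .
\end{aligned}
\end{equation}
We identify $A_\sigma:=\{[g,X]\mid g\in G,\ X\in\sigma\}$ with $G/Z_\sigma\times\sigma$.

The following lemma collects standard properties of flows on real flag manifolds, compare \cite{DKV83}.

\begin{lemma}\label{lem_flow}
For each face $\sigma$ there are a continuous tame action $(\varphi_\mu)_{\mu>0}$ of the multiplicative group $(0,\infty)$ on $Z_\sigma/H$ and an $H$-invariant open tame set $O_\sigma\subseteq Z_\sigma/K_\sigma$ with the following properties.
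\begin{enumerate}
\item Each $\varphi_\mu$ commutes with the left action of $H$ and descends to $Z_\sigma/Z_\tau$ and to $Z_\sigma/K_\tau$ for all $\tau\geq\sigma$.
\item The complement of $O_\sigma$ has codimension at least $k$.
\item As $\mu\to0$, the maps induced by $\varphi_\mu$ on $Z_\sigma/K_\sigma$ converge to the constant $eK_\sigma$, uniformly on compact subsets of $O_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Iwasawa and Bruhat decompositions, see \cite[Chapter VII]{Kna02}. The subgroup $Z^*=Z_\sigma\exp(i\fm_\sigma)$ of the complexification of $G$ is a real reductive algebraic group. It has maximal compact subgroup $Z_\sigma$ and restricted roots $\Sigma_\sigma$ with multiplicities $m_\alpha$. The chamber $W_\sigma$ determines a minimal parabolic subgroup $P=H\exp(i\fa)N$ and an opposite unipotent group $N^-$. Each $Y\in\overline{W_\sigma}$ determines a parabolic subgroup $P_Y\supseteq P$, and $Z_\sigma$ acts transitively on $Z^*/P_Y$ with isotropy group the stabilizer of $Y$. By Lemma \ref{lem_groups}.(2), the group $Z^*$ therefore acts on $Z_\sigma/H=Z^*/P$ and on all quotients named in (1), compatibly with the projections.

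Choose $Y_0\in W_\sigma$ with $\exp(2\pi Y_0)=e$, and let $\varphi_\mu$ be the action of $a_\mu=\exp(\pm i\log(\mu)Y_0)$. We fix the sign so that conjugation by $a_\mu$ contracts $N^-$ to $e$ as $\mu\to0$. The homomorphism $\mu\mapsto a_\mu$ is algebraic, so the action is tame. Since $a_\mu$ commutes with $H$, we obtain (1).

Let $O_\sigma$ be the $N^-$-orbit of $eK_\sigma$, i.e.\ the open Bruhat cell. It is $H$-invariant because $H$ normalizes $N^-$, and it satisfies (3). Its complement consists of finitely many $N^-$-orbits. The codimension of each of them is a non-empty sum of multiplicities, so (2) follows from Lemma \ref{lem_mult}.
\end{proof}

To use this flow in the fibers of $G/H\to G/Z_\sigma$ we need a base point in each fiber. Let $\pr_\sigma\colon\fg\to\fm_\sigma$ be the orthogonal projection for the Killing form. For $u\in\fg$ consider the open set
$$U_u=\{gZ_\sigma\mid\pr_\sigma(\Ad_{g^{-1}}u)\in\fm_\sigma^{\mathrm{reg}}\}\subseteq G/Z_\sigma .$$
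By Lemma \ref{lem_groups}.(3), each coset in $U_u$ contains exactly one coset $gH$ with $\pr_\sigma(\Ad_{g^{-1}}u)\in W_\sigma$. This defines a continuous tame local section $c_u\colon U_u\to G/H$. Every vector of $\Gamma$ over $U_u\times\sigma\subseteq A_\sigma$ can be written as $\langle gz,X\rangle$ with $gH=c_u(gZ_\sigma)$ and $z\in Z_\sigma$. We call it \emph{$u$-good} if $zK_\sigma\in O_\sigma$. This is well defined, since $O_\sigma$ is $H$-invariant.

\begin{lemma}\label{lem_generic}
Let $S\subseteq A_\sigma$ and $C\subseteq\Exp^{-1}(A_\sigma)$ be tame with $\dim S\leq d$ and $\dim C\leq d-1$. Then there are $u\in\fg$ and a tame set $Y\subseteq A_\sigma$ with $\dim Y\leq d-k-1$ such that $S\setminus Y\subseteq U_u\times\sigma$ and all vectors of $C$ over $S\setminus Y$ are $u$-good.
\end{lemma}

\begin{proof}
For fixed $g$, the map $u\mapsto\pr_\sigma(\Ad_{g^{-1}}u)$ is a linear surjection $\fg\to\fm_\sigma$. So for a fixed point $[g,X]\in S$, the set of $u$ with $gZ_\sigma\notin U_u$ has codimension at least $k+1$ by Lemma \ref{lem_groups}.(3).

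Now fix $v=\langle g,X\rangle\in C$. If $\pr_\sigma(\Ad_{g^{-1}}u)\in\Ad_zW_\sigma$ with $z\in Z_\sigma$, then $c_u(gZ_\sigma)=gzH$, and $v$ is $u$-good if and only if $z^{-1}K_\sigma\in O_\sigma$. By Lemmas \ref{lem_groups}.(3) and \ref{lem_flow}.(2), the set of $u$ for which $gZ_\sigma\in U_u$ but $v$ is not $u$-good has codimension at least $k$.

By (T3) we can choose $u$ so that both $S\setminus(U_u\times\sigma)$ and the set of vectors of $C$ over $U_u\times\sigma$ that are not $u$-good have dimension at most $d-k-1$. Let $Y$ be the union of the first set and the image of the second under $\Exp$.
\end{proof}

We can now show that one additional planner lowers the dimension of the remaining set by $k+1$. Note that the new remaining set need not be contained in the old one.

\begin{prop}\label{prop_step}
Let $D\subseteq B$ be closed and tame with $\dim D\leq d$. Then there is a closed tame set $D^*\subseteq B$ with
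$$\dim D^*\leq d-k-1\qquad\text{and}\qquad\GC_M(B\setminus D^*)\leq\GC_M(B\setminus D)+1 .$$
\end{prop}

\begin{proof}
List the faces as $\sigma_1,\dots,\sigma_q$ in order of non-increasing dimension. The sets $B_i=A_{\sigma_1}\cup\dots\cup A_{\sigma_i}$ are open in $B$. For $i=0,\dots,q$ we construct a closed tame set $D_i\subseteq B$ and a tame set $E_i\subseteq D_i\cap B_i$ such that
\begin{enumerate}
\item[(a)] $\dim D_i\leq d$ and $\GC_M(B\setminus D_i)\leq\GC_M(B\setminus D)$,
\item[(b)] $\dim\big((D_i\cap B_i)\setminus E_i\big)\leq d-k-1$,
\item[(c)] there is a tame planner $s_i$ on $E_i$.
\end{enumerate}
Then the closure $D^*$ of $D_q\setminus E_q$ has the required properties, because $B\setminus D^*$ is the disjoint union of $B\setminus D_q$ and the locally compact set $D_q\setminus D^*\subseteq E_q$.

We start with $D_0=D$ and $E_0=B_0=\emptyset$. Assume that $D_{i-1}$, $E_{i-1}$ and $s_{i-1}$ are given, and put $\sigma=\sigma_i$. \medskip

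\emph{Step 1: the set to be added.} Let
$$S=D_{i-1}\cap A_\sigma,\qquad C=\overline{s_{i-1}(E_{i-1})}\cap\Exp^{-1}(A_\sigma).$$
Since $E_{i-1}$ does not meet $A_\sigma$, the set $C$ lies in the frontier of $s_{i-1}(E_{i-1})$. So $\dim C\leq d-1$ by (T2). Choose $u$ and $Y$ as in Lemma \ref{lem_generic}.

We work in the compact space $\Pi=G/Z_\sigma\times Q$, which contains $A_\sigma$, and equip it with the distance of a tame embedding into Euclidean space. The union $Q_\sigma$ of all faces $\tau\geq\sigma$ is a proper open subset of $Q$ in which $\sigma$ is closed. Put
$$U=(U_u\times Q_\sigma)\setminus\overline Y,\qquad T=S\cap U,$$
where the closure is taken in $\Pi$. Then $U$ is open in $\Pi$, the set $T$ is closed in $U$, and $\dim(S\setminus T)\leq d-k-1$. If $T$ is empty, we keep $D_{i-1}$, $E_{i-1}$ and $s_{i-1}$. Otherwise we define a continuous tame function
$$\mu\colon U\setminus T\to(0,1],\qquad\mu(a)=\min\Big\{1,\frac{2\dist(a,T)}{\dist(a,\Pi\setminus U)}\Big\}.$$
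It tends to $0$ at every point of $T$. \medskip

\emph{Step 2: the homeomorphism.} Since $Z_\tau\subseteq Z_\sigma$ for $\tau\geq\sigma$, there is a continuous map
$$\rho\colon\{[g,X]\mid g\in G,\ X\in Q_\sigma\}\to\Pi,\qquad\rho[g,X]=(gZ_\sigma,X).$$
Its domain is open in $B$, and it is the identity on $A_\sigma$. Let $R$ be the closure of $T$ in $B$. Then $R\subseteq D_{i-1}\setminus B_{i-1}$ and $R\cap\rho^{-1}(U)=T=\rho^{-1}(T)$.

On the preimage of $U\setminus T$ in $G/H\times Q$ consider the map
$$(gzH,X)\mapsto\big(g\,\varphi_{\mu(gZ_\sigma,X)}(zH),X\big),\qquad\text{where }gH=c_u(gZ_\sigma),\ z\in Z_\sigma .$$
It is well defined because the flow commutes with $H$. It is a tame homeomorphism, whose inverse is obtained by replacing $\mu$ by $1/\mu$. By \eqref{eq_model} and Lemma \ref{lem_flow}.(1), it descends to tame homeomorphisms $h$ of $\rho^{-1}(U\setminus T)$ and $\widetilde h$ of $\Exp^{-1}(\rho^{-1}(U\setminus T))$, which satisfy $\Exp\circ\widetilde h=h\circ\Exp$ and $\rho\circ h=\rho$.

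The compact set $\Pi'=\{a\in\Pi\mid 2\dist(a,T)\leq\dist(a,\Pi\setminus U)\}$ lies in $U\cup\overline T$ and contains all points at which $\mu<1$. So $h$ and $\widetilde h$ are the identity over the complement of the compact set $\{[g,X]\mid(gZ_\sigma,X)\in\Pi'\}$, and this compact set lies in $\rho^{-1}(U\setminus T)\cup R$. Consequently, $h$ and $\widetilde h$ extend by the identity to homeomorphisms of $B\setminus R$ and of $\Exp^{-1}(B\setminus R)$. Define
$$D_i=R\cup h(D_{i-1}\setminus R),\qquad E_i=T\cup h(E_{i-1}).$$
The complement of $D_i$ is the open set $h(B\setminus D_{i-1})$. If $s$ is a planner on a locally compact set $E\subseteq B\setminus D_{i-1}$, then $\widetilde h\circ s\circ h^{-1}$ is a planner on the locally compact set $h(E)$. Together with (T2) this gives (a). The map $h$ preserves $B_{i-1}$ and fixes $A_\sigma\setminus R$ pointwise. Hence
$$(D_i\cap B_i)\setminus E_i=h\big((D_{i-1}\cap B_{i-1})\setminus E_{i-1}\big)\cup(S\setminus T),$$
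which gives (b). \medskip

\emph{Step 3: the planner.} Put $s_i=\widetilde h\circ s_{i-1}\circ h^{-1}$ on $h(E_{i-1})$, and on $T$ put
$$s_i[g,X]=\langle g,X\rangle,\qquad\text{where }gH=c_u(gZ_\sigma).$$
This is a tame section which is continuous on each of the two parts, and $h(E_{i-1})=E_i\cap B_{i-1}$ is open in $E_i$. It remains to consider a sequence $b_j\in E_{i-1}$ with $h(b_j)\to t\in T$, and to show that a subsequence of $s_i(h(b_j))$ converges to $s_i(t)$.

Write $t=[g,X]$ with $gH=c_u(gZ_\sigma)$. For large $j$ the points $\rho(b_j)=\rho(h(b_j))$ lie in $U\setminus T$, and they converge to $t$. Thus $\mu_j:=\mu(\rho(b_j))\to0$, and we can write
$$s_{i-1}(b_j)=\langle g_jz_j,X_j\rangle\quad\text{with}\quad g_jH=c_u(g_jZ_\sigma),\quad z_j\in Z_\sigma,\quad g_j\to g,\quad X_j\to X .$$
Then $s_i(h(b_j))=\langle g_jz_j',X_j\rangle$, where $z_j'H=\varphi_{\mu_j}(z_jH)$. Passing to a subsequence, we assume that $z_j\to z$ and $z'_j\to z'$ in $Z_\sigma$. The vector $\langle gz,X\rangle=\lim s_{i-1}(b_j)$ belongs to $C$ and lies over $t\in S\setminus Y$. So it is $u$-good, i.e.\ $zK_\sigma\in O_\sigma$. Lemma \ref{lem_flow}.(3) now yields $z'\in K_\sigma$. Therefore
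$$s_i(h(b_j))\to\langle gz',X\rangle=\langle g,X\rangle=s_i(t),$$
which proves (c).
\end{proof}

\begin{theorem}\label{thm_symm}
Let $M$ be a $k$-connected compact symmetric space of dimension $n$, where $k\geq0$. Then
$$\GC(M)\leq\frac{2n}{k+1}+1 .$$
\end{theorem}

\begin{proof}
Symmetric spaces are real analytic, so the case $k=0$ is Theorem \ref{thm_tame}.(3). For $k\geq1$ start with $D=B$ and apply Proposition \ref{prop_step} repeatedly. After $j$ steps we have a closed tame set of dimension at most $2n-j(k+1)$ whose complement has complexity at most $j$. This set is empty for $j=\lfloor2n/(k+1)\rfloor+1$.
\end{proof}

\begin{cor}\label{cor_values}
With respect to any symmetric metric the following holds.
\begin{enumerate}
\item If $M$ is a Hermitian symmetric space of compact type, then $\GC(M)=\TC(M)=\dim_\RR M+1$.
\item If $M=\Gr_r(\CC^m)$ or $M=\Gr_r(\HH^m)$, then $\GC(M)=\TC(M)=2r(m-r)+1$.
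\end{enumerate}
\end{cor}

\begin{proof}
The lower bound is the standard one, see \cite{FTY03}. Suppose that $M$ is $k$-connected with $k$ odd, that $\dim M=(k+1)N$, and that $\omega\in H^{k+1}(M;\RR)$ satisfies $\omega^N\neq0$. Then
$$(1\times\omega-\omega\times1)^{2N}=(-1)^N\tbinom{2N}{N}\,\omega^N\times\omega^N\neq0 .$$
So $\TC(M)\geq2N+1$ by \cite[Theorem 7]{Far03}, while $\GC(M)\leq2N+1$ by Theorem \ref{thm_symm}. In the Hermitian case take $k=1$ and the K\"ahler class. The space $\Gr_r(\HH^m)$ is $3$-connected, and its cohomology ring is that of $\Gr_r(\CC^m)$ with all degrees doubled. So here we can take $k=3$ and $N=r(m-r)$.
\end{proof}

\begin{cor}
Let $M$ be a compact simply connected Lie group with a bi-invariant metric. Then $\GC(M)\leq\frac13\dim M+1$. Moreover,
$$\GC(SU(3))=3,\qquad\GC(Sp(2))=4,\qquad\GC(G_2)=5,$$
and these numbers equal the topological complexities.
\end{cor}

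\begin{proof}
If $g$ ranges over $K$ instead of $G$, then \eqref{eq_model} describes $\{o\}\times M$ and $\Gamma\cap T_oM$. The proofs of Lemma \ref{lem_generic} and Proposition \ref{prop_step} apply unchanged with $B=\{o\}\times M$. Since $M$ is $2$-connected, we obtain $\GC_M(\{e\}\times M)\leq\frac13\dim M+1$. Pulling back a partition along $(x,y)\mapsto(e,x^{-1}y)$ and translating the planners by $x$ gives the same bound for $\GC(M)$.

For the lower bounds recall from \cite{Far03} that $\TC$ is at least the Lusternik--Schnirelmann category $\cat$. The cup lengths of $SU(3)$ and $G_2$ over $\ZZ_2$ are $2$ and $4$, and $\cat(Sp(2))=4$ by \cite{Sch65}.
\end{proof}

\section{The Wu manifold}\label{sec_wu}

In this section we show that $\GC$ and $\TC$ differ for $SU(3)/SO(3)$. The obstruction comes from the following general proposition. Its proof combines two devices familiar from set-valued analysis: approximating by partitions of unity, and adding a multiple of the identity to a monotone map.

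\begin{prop}\label{prop_obstruction}
Assume that $\GC(M)\leq m$. Let $A$ be a closed connected manifold, let $(x,y)\colon A\to M\times M$ be smooth, and put $\xi=x^*TM$ and $F_a=F(x(a),y(a))\subseteq\xi_a$. Assume that $0$ lies in the convex hull of $F_a$ for each $a\in A$. Let $\mathcal N\subseteq\xi$ be an open set containing all $F_a$ and let $\varepsilon>0$. Then there are
\begin{enumerate}
\item a closed manifold $N$ with $\dim N=\dim A$ and a map $f\colon N\to A$ of degree one modulo two, such that the Stiefel--Whitney classes satisfy $w(TN)=f^*w(TA)$,
\item a partition of unity $t_1,\dots,t_m$ on $N$ and continuous sections $v_i$ of $f^*\xi$ over $\{t_i>0\}$ with values in $\mathcal N$, such that $|\sum_it_iv_i|<\varepsilon$ on $N$.
\end{enumerate}
\end{prop}

\begin{proof}
There is a constant $c\geq0$ such that
\begin{equation}\label{eq_semiconcave}
d(\exp_pu,q)^2\leq d(p,q)^2-2\langle v,u\rangle+c|u|^2
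\end{equation}
for all $p,q\in M$, $v\in F(p,q)$ and $u\in T_pM$ with $|u|\leq1$. To see this, let $\gamma(t)=\exp_p(tv)$ and extend $u$ to a parallel field $u(t)$ along $\gamma$. The path $\beta(t)=\exp_{\gamma(t)}((1-t)u(t))$ joins $\exp_pu$ to $q$, and $\int_0^1|\dot\beta|^2$ is a smooth function of $(v,u)$. At $u=0$ it has value $d(p,q)^2$ and $u$-gradient $-2v$. So \eqref{eq_semiconcave} follows from Taylor's formula and compactness.

For $u\in\xi_a$ with $|u|\leq 1$, let $\Phi(u)\subseteq\xi_a$ be obtained from $F(\exp_{x(a)}u,y(a))$ by parallel transport back along $t\mapsto\exp_{x(a)}(tu)$. Applying \eqref{eq_semiconcave} at both ends of this geodesic and adding gives $\langle v'-v,u\rangle\geq-c|u|^2$ for $v'\in\Phi(u)$ and $v\in F_a$. Since $0$ is a convex combination of such vectors $v$, we get
$$\langle v',u\rangle\geq-c|u|^2\qquad\text{for all }v'\in\Phi(u).$$
As $\Gamma$ is compact, there is $\delta\in(0,1]$ with $(c+1)\delta<\varepsilon/2$ and $\Phi(u)\subseteq\mathcal N$ for $|u|\leq\delta$. The disk bundle $D\subseteq\xi$ of radius $\delta$ is covered by $m$ locally closed sets on which $\Phi$ has continuous selections $v_1,\dots,v_m$. By Tietze's theorem, $v_i$ extends to a section of the pullback of $\xi$ over an open set $W_i\subseteq D$. After shrinking $W_i$ we have
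$$v_i(u)\in\mathcal N\qquad\text{and}\qquad\langle v_i(u),u\rangle>-c|u|^2-\delta^2/2\qquad\text{for all }u\in W_i .$$
Let $(t_i)$ be a partition of unity subordinate to $(W_i)$ and put
$$\psi(u)=\sum_it_i(u)v_i(u)+(c+1)u .$$
Then $\langle\psi(u),u\rangle>\delta^2/2$ on $\partial D$. Choose a smooth section $\psi'$ transverse to zero with $|\psi'-\psi|<\delta/2$, so that $\langle\psi'(u),u\rangle>0$ on $\partial D$. Its zero set $N$ is a closed submanifold of the interior of $D$. Let $f\colon N\to A$ be the projection. The normal bundle of $N$ is $f^*\xi$, so $TN\oplus f^*\xi\cong f^*TA\oplus f^*\xi$. The linear homotopy from $\psi'$ to the section $u\mapsto u$ has no zeros on $\partial D$. Hence $N$ is cobordant in $D$ to the zero section, which proves (1). On $N$ we have $|\sum_it_iv_i|<\delta/2+(c+1)\delta<\varepsilon$, which proves (2).
\end{proof}

\begin{theorem}\label{thm_wu}
The symmetric space $M=SU(3)/SO(3)$ satisfies
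$$\TC(M)=3\qquad\text{and}\qquad4\leq\GC(M)\leq6 .$$
\end{theorem}

\begin{proof}
The space $M$ is the Wu manifold. It is simply connected and five-dimensional, so $\GC(M)\leq6$ by Theorem \ref{thm_symm}. It is well known that $w_2w_3\neq0$ in $H^5(M;\ZZ_2)$, where $w_i=w_i(TM)$. In particular $\TC(M)\geq\cat(M)\geq3$. The Cartan embedding is $go\mapsto gg^T$, and the geodesics through $o$ are the curves $t\mapsto\exp(itX)o$ with $X$ real, symmetric and traceless. Let $\omega=e^{2\pi i/3}I$, a central element of $SU(3)$. \medskip

\emph{The bound $\TC(M)\leq3$.} We adapt the eigenvalue covers used for $\cat$ in \cite{Sin75} and \cite{MiS08}. For $(go,g'o)\in M\times M$ consider the symmetric special unitary matrix $S=(g^{-1}g')(g^{-1}g')^T$, which is well defined up to conjugation by $SO(3)$. Choose distinct unit complex numbers $\lambda_1,\lambda_2,\lambda_3$ whose product is not $1$. The three open sets on which $\lambda_j$ is not an eigenvalue of $S$ cover $M\times M$. On each of them, a branch of the logarithm gives $S=\exp(2iX)$ with $X$ real symmetric, and $\operatorname{tr}X=\pi l$ for a locally constant integer $l$. The path
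$$t\mapsto g\exp\big(it(X-\tfrac{\pi l}{3}I)\big)o$$
does not depend on the choice of $g$ and $g'$, and it varies continuously with the pair. Since $\omega^{-l}=\omega^{2l}$, it ends at $\omega^lg'o$. Continue it by $t\mapsto c_l(t)g'o$, where $c_l$ is a fixed path from $\omega^l$ to $I$ in $SU(3)$. This is a continuous choice of paths on each of the three sets. \medskip

\emph{The bound $\GC(M)\geq4$.} The tangent bundle $TM$ is the bundle of traceless symmetric endomorphisms of the oriented bundle $L=SU(3)\times_{SO(3)}\RR^3$. We have $\exp(iX)o=\omega o$ if and only if all eigenvalues of $X$ lie in $-\frac\pi3+\pi\ZZ$. The shortest traceless solutions have eigenvalues $\frac{2\pi}3,-\frac\pi3,-\frac\pi3$. By homogeneity,
$$F(a,\omega a)=\{\pi(P_l-\tfrac13I)\mid l\subseteq L_a\text{ a line}\}\qquad\text{for all }a\in M,$$
where $P_l$ is the orthogonal projection onto $l$. The convex hull of this set contains $0$.

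Suppose that $\GC(M)\leq3$. We apply Proposition \ref{prop_obstruction} to $A=M$ and the map $a\mapsto(a,\omega a)$. Let $\mathcal N$ consist of all $X$ whose largest eigenvalue is simple, with eigenline $l(X)$, and for which $\|X-\pi(P_{l(X)}-\frac13I)\|<\frac12$ in the operator norm. Choose $\varepsilon$ so small that $\|\sum_it_iv_i\|<\frac12$, and put $l_i=l(v_i)$. Then
$$\Big\|\sum_{i=1}^3t_iP_{l_i}-\tfrac13I\Big\|<\frac1\pi<\frac13 ,$$
so $\sum_it_iP_{l_i}$ is invertible at every point of $N$. Thus all $t_i$ are positive everywhere and $f^*L=l_1\oplus l_2\oplus l_3$.

Put $\alpha=w_1(l_1)$ and $\beta=w_1(l_2)$, so that $w_1(l_3)=\alpha+\beta$. The bundle $f^*TM$ is the sum of a trivial plane bundle and the line bundles $l_i\otimes l_j$, $i<j$. Therefore $w(TN)=(1+\alpha)(1+\beta)(1+\alpha+\beta)$, that is,
$$w_1(N)=0,\qquad w_2(N)=\alpha^2+\alpha\beta+\beta^2,\qquad w_3(N)=\alpha^2\beta+\alpha\beta^2 .$$
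By Wu's formula, $\mathrm{Sq}^2\eta=w_2(N)\eta$ for every $\eta\in H^3(N;\ZZ_2)$. For $\eta=\alpha^3+\alpha^2\beta+\beta^3$ we compute
$$\mathrm{Sq}^2\eta=\alpha^5+\alpha^4\beta+\beta^5,\qquad w_2(N)\eta=\alpha^5+\alpha\beta^4+\beta^5 .$$
Hence $f^*(w_2w_3)=w_2(N)w_3(N)=\alpha^4\beta+\alpha\beta^4=0$. This is impossible, since $f$ has degree one modulo two.
\end{proof}

\section{Lens spaces}\label{sec_lens}

For $n\geq1$ and $p\geq3$ let $L_p^{2n+1}$ be the quotient of the round sphere $\Sph^{2n+1}\subseteq\CC^{n+1}$ by the scalar action of the group $\ZZ_p$ of $p$-th roots of unity. Thus $L_p^3=L(p;1)$. For $n=1$ the decomposition in the following proof is the one from \cite[Section 5]{MS23b}. The improvement comes from an Euler class argument on its smallest piece.

\begin{theorem}\label{thm_lens}
We have $\GC(L_p^{2n+1})\leq4n+2$. If $p$ does not divide $\binom{2n}{n}$, then
$$\GC(L_p^{2n+1})=\TC(L_p^{2n+1})=4n+2 .$$
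In particular, $\GC(L(p;1))=6$ for all $p\geq3$.
\end{theorem}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the Hermitian product on $\CC^{n+1}$. Fix a representative $x$ of a point $[x]$. The minimal geodesics from $[x]$ to $[y]$ are the images of the shortest arcs from $x$ to those representatives $y$ which maximize $\operatorname{Re}\langle y,x\rangle$. This maximum is non-negative, so such an arc depends continuously on its endpoints. The function $\kappa([x],[y])=\langle y,x\rangle^p$ is well defined. On the open set $\{\kappa\notin(-\infty,0]\}$ we obtain a planner by choosing $y$ with $|\arg\langle y,x\rangle|<\pi/p$. On the locally closed set $\{\kappa\in(-\infty,0)\}$ we obtain one by choosing $y$ with $\arg\langle y,x\rangle=\pi/p$.

It remains to show that $A=\{\kappa=0\}$ has complexity at most $4n$. Over $A$ every representative $y$ gives a minimal geodesic. We have $A=V/(\ZZ_p\times\ZZ_p)$, where $V$ is the Stiefel manifold of unitary $2$-frames in $\CC^{n+1}$. The action is free and extends to an action of a torus, so $A$ is a closed connected orientable $4n$-manifold. The character $(\zeta_1,\zeta_2)\mapsto\zeta_1^{-1}\zeta_2$ defines a complex line bundle over $A$ whose first Chern class $c_1$ is torsion. The sum of $2n$ copies of this bundle has real rank $4n$, and its Euler class $c_1^{2n}$ is a torsion element of $H^{4n}(A;\ZZ)\cong\ZZ$, hence zero. So this sum has a nowhere vanishing section. In other words, there is a continuous map
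$$f=(f_1,\dots,f_{2n})\colon V\to\CC^{2n}\setminus\{0\},\qquad f(\zeta_1x,\zeta_2y)=\zeta_1^{-1}\zeta_2f(x,y).$$
Partition $A$ according to the first index $j$ with $f_j\neq0$, and according to whether or not $f_j^p$ is a negative real number. This gives $4n$ locally closed sets. On each of them, the condition $\arg f_j(x,y)=\pi/p$, respectively $|\arg f_j(x,y)|<\pi/p$, singles out a pair of representatives continuously and uniquely up to the diagonal action of $\ZZ_p$. It therefore defines a planner, and the upper bound follows.

M.~Farber and M.~Grant proved that $\TC(L_p^{2n+1})=4n+2$ if $p$ does not divide $\binom{2n}{n}$, see \cite[Theorem 11 and Corollary 15]{FG08}. For $n=1$ this condition holds for all $p\geq3$.
\end{proof}

\end{document}
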